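# Fermi acceleration in dispersing shape-preserving billiards: a proof of the exponents 1/4 and 1/6

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle in a planar dispersing billiard that is periodically rotated, translated and scaled. A stochastic approximation due to Batistić predicts that the mean speed grows like $n^\beta$ with the number of collisions. Here $\beta=1/6$ if the driving conserves the angular momentum of the table, and $\beta=1/4$ if it does not. We derive these exponents from the deterministic equations of motion, under explicit conditions that hold for an open set of tables and for every driving except uniform rotation. At high speed, the $1/\beta$-th power of the speed converges to a squared Bessel process of dimension $6\beta$. This limit corrects the diffusion equation proposed earlier. We also show that almost no individual orbit accelerates forever. If slow particles are reinjected, the ensemble obeys the predicted power law, and we obtain its prefactor and its limiting distribution.

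## I. Introduction

A particle that bounces off moving walls can gain energy without bound. Fermi [1] proposed this mechanism for cosmic rays, and Ulam [2] turned it into a billiard problem. Its strength is measured by the exponent in the law $\langle v\rangle\propto n^\beta$, where $n$ counts collisions. Loskutov, Ryabov and Akinshin [3] conjectured that chaos in the static table suffices for acceleration. When the table changes its shape, adiabatic theory gives $\beta=1/2$ [4,5], and special orbits accelerate exponentially [6].

The leading term of that theory vanishes if the table is only rotated, translated and scaled. Batistić and Robnik [7] found $\beta=1/6$ for pure scaling. Batistić [8] treated the general case and obtained the three values $0$, $1/6$ and $1/4$. His derivation assumes delta-correlated fluctuations and postulates a diffusion equation. It agrees with simulations and is still the benchmark [9], and the same growth laws arise in random force fields [10]. We know of no proof.

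Diffusion limits have been proved for other chaotic mechanical systems [11,12]. The obstacle here is the smallness of the effect. One collision changes the energy by a relative amount $\delta=v^{-2}$ or $v^{-3}$, while trajectories are bent by as much as $1/v$. The drift is of order $\delta^2$ per collision, so a direct calculation would need second- or third-order response theory for a discontinuous map. We avoid this calculation. We show that the drift forgets the initial condition to the required accuracy, and then compute it from Liouville's theorem.

This gives three results, stated precisely in Sec. VII.

1. At high speed the deterministic motion converges to a Bessel process with the exponent $1/4$ or $1/6$.
2. The orbits whose speed tends to infinity have measure zero.
3. If slow particles are reinjected, the mean rescaled speed is asymptotic to an explicit constant times $n^\beta$. The limiting density has one more power of the speed than the density found in [8].

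We use the method of standard pairs of Chernov and Dolgopyat [11], with densities of bounded variation as in the work of Lasota, Yorke and Keller [13]. The cancellation in Sec. V is of the type introduced by Dolgopyat and Liverani [14]; for tables without corners, stronger estimates are in [15]. That Liouville's theorem ties the drift to the diffusion coefficient is known at the formal level [4].

## II. Generalities

The table $Q$ is a bounded component of the plane with finitely many compact convex bodies removed. Their boundaries, the *walls*, are $C^\infty$ and have positive curvature. They meet transversally, at most two at a point. At a collision, let $\varrho$ be the radius of curvature, let $\psi\in[0,\pi]$ be the angle between the trajectory and the wall, and put $c=\varrho\sin\psi$.

A particle that arrives exactly at a corner has two continuations, according to which wall reflects it first. In either one it is reflected until it points into $Q$. Consider orbit segments with $m$ collisions, none of them grazing; tangencies are passed without a collision. Give such a segment the weight
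$$\prod_{j=1}^m\frac{c_j}{c_j+2L_j},\tag{1}$$
where $L_j$ is the length of the flight that ends at collision $j$. We assume:

**(H1)** No corner angle has the form $\pi/j$ with $j$ an integer.

**(H2)** For some $m$ and some $\vartheta<1$, the weights of the segments issuing from any one boundary state add up to at most $\vartheta$.

Section VIII gives a simple sufficient condition for (H2).

Let $\Phi^t$ be the static flow at unit speed on $Q\times S^1$. Write $\langle\cdot\rangle$ for the uniform average and $\bar L=\pi|Q|/|\partial Q|$ for the mean free path. We use two published facts.

- The static collision map has exponential decay of correlations for piecewise Hölder functions, and it is modelled by a Young tower with exponential tails [16,17].
- Consequently [18], for smooth $g$ with $\langle g\rangle=0$ the limit
$$\kappa[g]=\lim_{t\to\infty}\frac1t\Big\langle\Big(\int_0^tg\circ\Phi^s\,ds\Big)^2\Big\rangle\tag{2}$$
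exists. It is the asymptotic variance of the flight integral of $g$ under the collision map, divided by $\bar L$.

The constants $C$, $c_0>0$ and $\vartheta<1$ may change from line to line.

## III. Co-moving frame

The moving table consists of the points $\mathbf z(t)+q(t)O(t)x$ with $x\in Q$, where $O$ is a rotation with angular velocity $\omega$. The driving is smooth and $\dot{\mathbf z}$ is bounded. The functions $q>0$, $\omega$ and $O^{-1}\ddot{\mathbf z}$ have a common period.

Put $d\tau=dt/q^2$ and $\xi=dx/d\tau$. As in [8], reflections become specular and free flight becomes
$$\frac{d\xi}{d\tau}=-2\Omega\,\xi^\perp-B\,x^\perp-\nabla U.\tag{3}$$
Here $\perp$ denotes rotation by $\pi/2$, $\Omega=q^2\omega$ is proportional to the angular momentum of the table, $B=d\Omega/d\tau$, and
$$U=\tfrac12(q^3\ddot q-\Omega^2)|x|^2+q^3O^{-1}\ddot{\mathbf z}\cdot x-U_0(\tau).$$
We choose $U_0$ so that $\langle U\rangle=0$. The energy $E=|\xi|^2/2+U$ satisfies
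$$dE/d\tau=-B\,x\wedge\xi+\partial_\tau U.$$

Let $\theta$ be the direction of $\xi$, with unit vector $e_\theta$. The motion preserves the Liouville measure $dx\,d\xi=dx\,d\theta\,dE$. We call $w=\sqrt{2E}$ the speed; it equals $qv+O(1)$. Let $\nu_V$ be the uniform ensemble with $w=V$.

If $B\equiv0$ and $\partial_\tau U\equiv0$, then $E$ is conserved and $\beta=0$. Periodicity then forces $q$ to be constant, so this is uniform rotation or rest, up to a Galilean boost. We exclude this case and put
$$\begin{aligned}k&=2,&g&=-B\,x\wedge e_\theta&&\text{if }B\not\equiv0,\\k&=3,&g&=\partial_\tau U&&\text{if }B\equiv0.\end{aligned}$$
In both cases set
$$\beta=\frac1{2k},\qquad\mu=2k-3,\qquad\kappa(\tau)=\kappa[g(\cdot,\tau)],$$
and let $\bar\kappa$ be the mean of $\kappa(\tau)$ over a period. With $d\ell=w\,d\tau$,
$$\frac d{d\ell}\frac{w^k}k=G(x,\theta,\tau,w)=g+O(1/w),\qquad\langle G\rangle=0.\tag{4}$$

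For the local analysis, fix a time $\tau_*$ and a large speed $V$. Put
$$\epsilon=1/V,\qquad\delta=V^{-k},\qquad\lambda=(\zeta,y)=\big(w(\tau-\tau_*),\ \ln(w/V)\big).$$
With $\ell$ as the independent variable, (3) becomes a vector field in $(x,\theta,\zeta,y)$. For $|\zeta|\le V^{1/10}$ and $|y|\le1$, it has the following properties in the $C^3$ norm.

**(F)** It is within $O(\epsilon)$ of the static field $(e_\theta,0,1,0)$. Its $y$-component and its $\zeta$-derivative are $O(\delta)$, and its $y$-derivative is $O(\epsilon)$.

For $k=3$ the bound on the $\zeta$-derivative uses that $\Omega$ is constant. The static billiard is included below as the case $V=\infty$.

## IV. Wave fronts

Extend each flight through the walls. Label it by $(\theta,p,\lambda)$ at the moment when $x\cdot\xi=0$, so that $x=p\,e_\theta^\perp$. A collision with a given wall relates consecutive labels by
$$p=P^-(\theta,\theta_1,\lambda),\qquad p_1=P^+(\theta,\theta_1,\lambda),\qquad\lambda_1=\lambda+h(\theta,\theta_1,\lambda).\tag{5}$$

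In the static case the collision occurs at the point $X$ where the wall has direction $\alpha=(\theta+\theta_1)/2$. Then (compare [19])
$$P^-=X\cdot e_\theta^\perp,\qquad P^+=X\cdot e_{\theta_1}^\perp,\qquad h=\big(X\cdot(e_\theta-e_{\theta_1}),\,0\big).$$
These functions are smooth even at grazing. The map $(\alpha,\psi)\mapsto(\theta,\theta_1)=(\alpha+\psi,\alpha-\psi)$ is invertible. Hence the driven functions are smooth as well, and they inherit the bounds (F).

Fix a large constant $C_0$. A *front* $W$ is a family of states $(x(\theta),\theta,w(\theta))$ at a common time, with $\theta$ in an interval of length $|W|\le1$ and $x(\theta)\in Q$, such that
$$|x'|,|x''|\le C_0,\qquad x'\cdot e_\theta^\perp\ge1/C_0,\qquad|(\ln w)'|,|(\ln w)''|\le C_0w^{-k}.\tag{6}$$
Primes denote derivatives in $\theta$, and $\mathbb E_W$ is the expectation for uniform $\theta$. The ensemble $\nu_V$ is a mixture of the *circular fronts* $x=x_0+e_\theta$, and $1/|W|$ has finite mean in this mixture.

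A *curve* is a smooth piece $\theta\mapsto(p,\lambda)$ of the image of a front after some collisions. Along a curve let $R$ be the component of $\partial_\theta x$ normal to the trajectory. This is the radius of the wave front.

**Lemma 1.** *We have $R\ge0$, and $2R+c\ge c_0$ at every collision. The inverse branch $\theta=u(\theta_1)$ at a collision that ends a flight of length $L$ satisfies*
$$u'=-\frac c{2R+c}\,(1+O(\epsilon)),\qquad|u'|\le\frac c{c+2L}\,(1+O(\epsilon)).\tag{7}$$
*Inverse branches of $n$ collisions have derivative $O(\vartheta^n)$. The functions $p',p'',\zeta',\zeta'',u''$ are bounded, and $y',y''=O(\delta)$. After a number of collisions depending on $C_0$, these bounds are independent of $C_0$.*

*Proof.* We use induction on the collisions. During a flight $dR/d\ell=1+O(\epsilon)$. At a collision $R\,d\theta=-c\,d\alpha$ and $R_1d\theta_1=c\,d\alpha$ hold exactly, while
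$$d\theta+d\theta_1=2\,d\alpha+O(\epsilon)(|d\theta|+|d\alpha|).$$
This gives (7) and $R_1=|u'|R$. Hence $\frac14\min(R,c)\le R_1\le c$.

Call a flight *short* if its length is below a small constant $L_0$. A run of collisions joined by short flights takes place near one corner. The angle with the wall, measured from the corner, changes monotonically by nearly the corner angle at each step. The run therefore has bounded length, and by (H1) at most one of its collisions has $c<c_0$.

At the start of a run $R$ is bounded below, and it remains so until that collision. This proves $2R+c\ge c_0$. The same argument bounds $R$ below wherever a flight is nearly tangent to a wall. Each flight that is not short contributes a factor $\vartheta$ in (7), which gives the contraction.

Finally, differentiating (5) gives
$$\begin{aligned}p_1'&=O(1),&\lambda_1'&=u'\lambda'+O(1),\\p_1''&=u'^3p''+O(1),&\lambda_1''&=u'^2\lambda''+O(1+|p''|),\end{aligned}$$
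up to $O(\epsilon)$ times the old derivatives. In the $y$-components all the added terms carry a factor $\delta$. This triangular system contracts, which proves the remaining bounds. ∎

Densities on curves are nonnegative functions of $\theta$, extended by zero, and $\operatorname{Var}$ denotes their total variation. Restriction to an interval does not increase it. Slicing a density $\rho$ along its level sets writes it as a mixture of uniform laws on intervals. The integral of the inverse length over this mixture is $\frac12\operatorname{Var}\rho$.

**Lemma 2.** *Let a curve carry a density $\rho$.*

*(a) After $n$ collisions the measure is carried by curves whose densities have total variation at most $C\vartheta^n\operatorname{Var}\rho+C\|\rho\|_1$.*

*(b) After a bounded number of collisions it is a mixture of uniform laws on fronts. These fronts stay a fixed distance $r_0$ from the walls and satisfy (6) with $C_0/2$. The integral of $1/|W|$ over the mixture is at most $C\operatorname{Var}\rho$.*

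*Proof.* (a) Cut the curve by a grid of small mesh $r$. Averaging over the position of the grid shows that this can be done while adding at most $C\|\rho\|_1/r$ to the variation, even for two families at once. A curve of length $r$ has images of length $O(\sqrt r)$, so the pieces remain small for $m$ collisions.

The points of a small piece that hit a given wall next form an interval. Indeed, two flights that hit this wall bound a thin strip, and no component of $\partial Q$ fits inside it. Each sequence of $m$ walls thus gives at most one inverse branch $u$. The new density $\rho(u)|u'|$ has variation at most
$$\Big(\sup|u'|+\int|u''|\Big)\operatorname{Var}\rho,$$
and the integral tends to zero with $r$.

As $r,\epsilon\to0$ along a subsequence, a piece shrinks to a point and each branch tends to a static orbit segment from that point. If the segment has a grazing collision, then $\sup|u'|\to0$ by Lemma 1. Otherwise the limit is at most the weight (1). By (H2), the sum over the branches is therefore below $1$, uniformly for small $r$ and $\epsilon$. Iterate in groups of $m$ collisions. The first collision of a front and an incomplete last group cost a constant factor.

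(b) Wait until the bounds of Lemma 1 are independent of $C_0$. Cut the curves finely and according to the next wall. By strict convexity, a flight that is not short contains a point at distance $2r_0$ from all walls. If a piece contains such a flight, stop the piece when that point is reached. Otherwise continue; this can happen only boundedly many times in a row. A stopped piece has $R\ge r_0/2$, so it satisfies (6) with $C_0/2$ if $C_0$ is large. Now slice its density. ∎

Applying (a) for a fixed large $n$ and then (b), we obtain a Markov chain of fronts $W_0,W_1,\dots$. Given the chain up to $W_i$, the particle is uniform on $W_i$. Each step takes a bounded number of collisions, and
$$\mathbb E\big(|W_{i+1}|^{-1}\,\big|\,W_i\big)\le\tfrac12|W_i|^{-1}+C.\tag{8}$$

We next compare two curves over the same interval that leave the same wall and carry the same density $\rho$. Each follows either the driven or the static dynamics. Put
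$$d_0=\sup|\tilde p-p|,\qquad d=d_0+\sup\big(|\tilde p'-p'|+|\tilde\lambda'-\lambda'|\big),$$
and call $\tilde\lambda-\lambda$ the *offset*. Let $\gamma=0$ if both motions are static, and $\gamma=\epsilon$ if exactly one is. If both are driven, let
$$\gamma=\delta\big(d+\sup|\tilde\zeta-\zeta|\big)+\epsilon\bar y,$$
where $\bar y$ bounds $|y|$ and $|\tilde y|$ during the motion.

**Lemma 3.** *Let $d$ and $\gamma$ be small and $n\le V^{1/10}$. Outside a mass*
$$C(d_0+n\gamma)\operatorname{Var}\rho+Cd\,\|\rho\|_1,$$
*the two measures can be coupled so that coupled orbits hit the same $n$ walls and have the same $\theta_n$. At collision $j\le n$, their labels $\theta,p$ and their collision points differ by $O(\vartheta^jd+\gamma)$, and their offset changes by the same order.*

*The matched final curves have distance $O(\vartheta^nd+\gamma)$. Both the matched and the unmatched densities have total variation $O(\operatorname{Var}\rho)$.*

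*Proof.* By (F), the functions (5) of the two motions, taken at their respective values of $\lambda$, differ by $O(\gamma)$ together with their derivatives. This holds as long as the $\zeta$-offset has moved by $O(d+n\gamma)$, which is part of the induction.

Fix $\theta_1$. The equation $p(u)=P^-(u,\theta_1,\lambda(u))$ has derivative $R+c/2+O(\epsilon)$ in $u$. The implicit function theorem gives
$$|\tilde u-u|\le C(d_0+\gamma),\qquad|\tilde u'-u'|\le C(d_0+\gamma)+Cd\,|u'|.\tag{9}$$
The differences of $p$, $p'$ and $\lambda'$ obey a triangular system with diagonal entries $u'$, $u'^2$ and $u'$, up to small errors in the coefficients and sources $O(\gamma)$. After $j$ collisions, $d_0$ and $d$ have therefore become $O(\vartheta^jd_0+\gamma)$ and $O(\vartheta^jd+\gamma)$.

The next walls can differ only if the flight passes within $O(d_0+\gamma)$ of a tangency or of a corner. A flight from a wall into a corner is not short, by convexity. So $R\ge c_0$ in both cases, and the corresponding $\theta$ fill boundedly many intervals of length $O(d_0+\gamma)$. The solution $\tilde u$ can leave the common interval only near its ends. It can pass beyond grazing only where $|u'|=O(d_0+\gamma)$.

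Elsewhere we use (9) and the inequality
$$\int\operatorname{osc}_{[\theta-r,\theta+r]}\rho\,d\theta\le2r\operatorname{Var}\rho.$$
Altogether, one collision costs $C(d_0+\gamma)\operatorname{Var}\rho+Cd\|\rho\|_1$ in $L^1$. Sum these costs using Lemma 2(a), with common cuts for the two families.

On the common interval of each final pair, couple the minimum of the two densities at equal $\theta_n$. Pulling back by (9) and Lemma 1 gives the bounds at earlier collisions. ∎

The lemma also applies to two motions from the same front, and to a front and its translate by $d$ when both stay away from the walls. Passing to the label $\theta$ changes the densities by $O(d+\gamma)\operatorname{Var}\rho$ in $L^1$, which is an error of the same kind.

## V. Static billiard

Let $z_n$ denote the $n$-th flight. Let $F$ be a function of flights that is Lipschitz in $\theta$, $p$ and the two end points. Write $\langle F\rangle_c$ for its mean under the invariant measure of the collision map. For every curve,
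$$\Big|\int\rho\,F(z_n)-\|\rho\|_1\langle F\rangle_c\Big|\le C\vartheta^n\|F\|_{\rm Lip}\operatorname{Var}\rho.\tag{10}$$
Indeed, by Lemma 2(b) we may start from a front away from the walls. By Lemma 3, translating it by $d$ causes an error $O(d)$. Averaging over translations gives a smooth density with derivatives $O(d^{-C})$. Apply exponential decay of correlations with $d=e^{-c_0n}$.

We also need equidistribution in continuous time.

**Lemma 4.** *Let $f$ be smooth and vanish within $r_0/2$ of the walls. For every front and every $K$,*
$$\Big|\int\rho\,f\circ\Phi^t-\|\rho\|_1\langle f\rangle\Big|\le\big(Ct^{-1/20}\|f\|_\infty+C_Kt^{-K}\|f\|_{C^3}\big)\operatorname{Var}\rho.$$

*Proof.* Let $A(t)$ be the first integral. Put $b_0=t^{-1/10}$ and $\sigma(s)=b_0\sigma_1(b_0s)$, where $\hat\sigma_1$ is smooth, compactly supported and equal to $1$ on $[-1,1]$. Split $A$ into $\sigma*A$ and $A-\sigma*A$. Only flights with $c_0t\le n\le Ct$ matter, up to $O(t^{-K})\|f\|_\infty$.

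*Low frequencies.* We must integrate $\sigma(t-s)(f-\langle f\rangle)\circ\Phi^s$ along the orbit. On flight $n$, replace $\sigma(t-s)$ by $\sigma(t-\zeta_{n-m})$, where $m=[t^{1/20}]$. The total error is $O(mb_0)\|f\|_\infty$. The new factor is a Lipschitz weight on the curves at collision $n-m$. So (10) bounds each term by $C\vartheta^m\|f\|_{C^1}\operatorname{Var}\rho$.

*High frequencies.* Restrict $f$ to a flight and take its Fourier transform in time. At frequency $b$ the result has Lipschitz norm $O((1+|b|)^{-2})\|f\|_{C^3}$. It is therefore enough to take $\|F\|_{\rm Lip}\le1$ and $b_0\le|b|\le e^{t^{1/10}}$, and to show that
$$a_n=\sup\big|\mathbb E\,F(z_n)e^{-ib\zeta_n}\big|=O(t^{-K})\qquad(c_0t\le n\le Ct).$$
The supremum is over uniform laws on curves of length at least $e^{-t^{1/4}}$. By slicing, any density $\rho$ contributes at most $a_n\|\rho\|_1+e^{-t^{1/4}}\operatorname{Var}\rho$.

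Put $N=[t^{1/2}]$, $r=\min(r_1,|b|^{-3/5})$ and $l=r^{2/3}$, with $r_1$ a small constant. After $N$ collisions a curve has become a family of bounded total variation. Members that leave the same wall are disjoint in the $(\theta,p)$ plane. They satisfy $\zeta'+p=O(\vartheta^N)$, because the static map preserves $d\zeta+p\,d\theta$.

Divide the $\theta$-axis into columns of width $l$. Over each column, replace every density by its infimum over the column enlarged by $\sqrt r$. This sets aside a mass $O(\sqrt r)$. Consider two remaining curves whose gap at the centre is $O(r)$. They do not cross and have bounded second derivatives, so their slopes differ by $O(\sqrt r)$. Their gap thus varies by $o(r)$ over the column.

Group the curves into tubes according to the central value of $p$, in steps of $r$. There are $O(1/rl)$ tubes, and by (10) each has mass $O(rl)$. A fixed fraction of the tubes therefore have mass at least $c_0rl$. By the pigeonhole principle, a fixed fraction of the total mass can be arranged in pairs of curves with equal constant densities and a gap between $r/2$ and $Cr$.

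For such a pair, $\Delta=\tilde\zeta-\zeta$ is monotone with slope comparable to $r$. Since $c_0\min(1,|b|)\le|b|rl\le1$, on half of the column the phase $b\Delta$ is at distance at least $c_0|b|rl$ from $2\pi\mathbb Z$.

Match the pair for $N$ further collisions. The unmatched fraction is $O(r/l+\sqrt r)$, which is small. By (5), $\zeta_1(\theta_1)$ is the stationary value in $\theta$ of $\zeta(\theta)+X\cdot(e_\theta-e_{\theta_1})$, up to $O(\vartheta^N)$. Hence each collision changes the offset only to second order in the gap. The total change is $O(r^2+\vartheta^N)=o(rl)$.

On each matched pair of final curves the offset is now constant up to $O(\vartheta^N)$. By Lemma 3 their contributions differ only by the factor $e^{-ib\Delta}$, with an error $O((1+|b|)\vartheta^N)$ times the variation. On a fixed fraction of the mass we have $|1+e^{-ib\Delta}|\le2-c_0\min(1,b^2)$. Thus
$$a_{n+2N}\le\big(1-c_0\min(1,b^2)\big)a_n+Ce^{-t^{1/5}}.$$
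Iterate $c_0t^{1/2}$ times and use $b^2\ge t^{-1/5}$. ∎

## VI. Energy fluctuations

Put $T=\lceil\ln V\rceil^5$ and $J=\lceil\ln V\rceil^2$, and let $T^2\le S\le T^3$. We use three conventions.

- $\mathcal P$ denotes any quantity bounded by a fixed power of $T$.
- A quantity is *negligible* if it is $O(V^{-K})$ for every $K$.
- A front is *long* if $|W|\ge\exp(-\ln^2w)$.

By (8), at least $\sqrt T$ steps after a long front the mean of $1/|W|$ is bounded. The front is then long except with negligible probability.

Let $\mathcal H_j$ consist of the functions
$$H=H_0(x,\theta,\zeta)+yH_1(x,\theta,\zeta)$$
with the following properties. Each $H_i$ has mean zero for every $\zeta$ and vanishes unless $3S/4+j\le\zeta\le4S-j$. Also $\|\partial_\zeta^rH_i\|_{C^1}\le1$ for $r\le j$. Put
$$\Psi_H=\int H\,d\ell,\qquad Y=(w^k-V^k)/k,$$
and let $\nu$ be the ensemble $\nu_V$ at time $\tau_*$.

We first compute the mean of $\Psi_H$ in this ensemble.

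**Lemma 5.** *For $H\in\mathcal H_0$,*
$$\mathbb E_\nu\Psi_H=\delta\,\mathbb E_\nu\int Y\,\big[(2-k)H_0+H_1\big]\,d\ell+O(\epsilon\delta\mathcal P).$$
*In particular $|\mathbb E_\nu\Psi_H|\le\delta\mathcal P$.*

*Proof.* Let $\nu^a$ be the uniform ensemble with $Y=a$ at time $\tau_*$. The Liouville measure is proportional to $m(a)\,da\,\nu^a$, where
$$m(a)=(w/V)^{2-k}=1+(2-k)\delta a+O(\delta^2a^2).$$
Let $f$ be a smooth even probability density on $[-1,1]$. The Liouville measure is invariant, and $H_0$ has mean zero at fixed $(\tau,E)$. Therefore
$$\int da\,m(a)\,\mathbb E_{\nu^a}\int f(Y)H_0\,d\ell=0$$
holds exactly. By (4), only $|a|\le CS$ contributes.

Compare $\nu^a$ with $\nu$ by Lemma 3, using the same circular fronts. Here $\gamma\le\epsilon\delta\mathcal P$. Also $\partial_yG=O(\epsilon\mathcal P)$, so coupled orbits have the same increments of $Y$ up to $O(\epsilon\delta\mathcal P)$. With this error, the inner expectation equals $\mathbb E_\nu\int f(Y+a)H_0\,d\ell$. Integration over $a$ gives
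$$\mathbb E_\nu\int\big(1-(2-k)\delta Y\big)H_0\,d\ell=O(\epsilon\delta\mathcal P).$$
Finally $y=\delta Y+O(\delta^2\mathcal P)$. ∎

Next we show that every long front gives the same answer. Let $\mathcal F_j$ be the set of long fronts with
$$0\le V(\tau-\tau_*)\le S/2-jT^{3/2},\qquad|y|\le(J+1-j)\,\delta S^2.$$
Let $o_j$ be the supremum of $\mathbb E_W\Psi_H-\mathbb E_{\tilde W}\Psi_H$ over $W,\tilde W\in\mathcal F_j$ and $H\in\mathcal H_j$.

**Lemma 6.** *We have $o_J=o(\delta)$.*

*Proof.* Fix $j\ge1$ and $H\in\mathcal H_j$. Put $M=\mathbb E_\nu\Psi_H$ and $d=T^{-K}$. The exponents hidden in $\mathcal P$ will not depend on $K$. Define $\tau_j$ by
$$V(\tau_j-\tau_*)=S/2-jT^{3/2}+T.$$

We omit negligible terms. By Lemma 2, the families that occur below within $CT$ collisions of $\tau_j$ are mixtures of fronts in $\mathcal F_{j-1}$. So is $\nu$. Lemma 5 then gives
$$|\mathbb E_W\Psi_{\hat H}|\le o_{j-1}+\delta\mathcal P\qquad(W\in\mathcal F_{j-1},\ \hat H\in\mathcal H_{j-1}).\tag{11}$$

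*Step 1: translation.* Take a front at time $\tau_j$ with density $\rho$, as in Lemma 2(b), that descends from $\mathcal F_j$. Translate it by at most $d$ in $(x,\theta)$ and set $y=0$. We claim that $\int\rho\,\Psi_H$ changes by at most
$$\mathcal P\,d\,(o_{j-1}+\delta)\operatorname{Var}\rho.\tag{12}$$

Match the two fronts for $T$ collisions. Here $\gamma\le\mathcal Pd\delta$. The two unmatched parts have equal mass $O(d\operatorname{Var}\rho)$, so they contribute at most $Cd\,o_{j-1}\operatorname{Var}\rho$.

Each matched pair has distance $O(\gamma)$. Its offset equals a constant $\mathbf s=O(d)$ up to $O(\gamma)$. Apply Lemma 3 again, until the end of the support of $H$. With an error $\mathcal P\gamma$ times the variation, passing from one curve to the other amounts to replacing $H$ by $H(\cdot,\lambda+\mathbf s)$. The difference of these two observables belongs to $Cd\,\mathcal H_{j-1}$. Now (11) gives (12).

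*Step 2: smoothing.* Regard $\Psi_H$ as a function of $(x,\theta)$ at time $\tau_j$ and $y=0$. Let $\Theta$ be its convolution with a smooth probability kernel of width $d$. The kernel is a mixture of circular fronts, and its derivatives are differences of such mixtures. Hence, at distance $r_0$ from the walls,
$$\|\Theta-M\|_{C^r}\le Cd^{-r}o_{j-1}\qquad(r\le3).\tag{13}$$

Fix a smooth function $\chi(x)\not\equiv0$ with $0\le\chi\le1$, vanishing within $r_0$ of the walls. Start from $W\in\mathcal F_j$ and weight the measure at time $\tau_j$ by $\chi$. Cut each curve according to its next wall. The weight is then Lipschitz, since it vanishes where a flight begins or ends. By Lemma 2(a), the weighted measure consists of fronts with total variation $O(S)$.

Averaging (12) over the translations gives
$$\mathbb E_W[\chi(\Psi_H-M)]=\mathbb E_W[\chi(\Theta-M)]+O\big(\mathcal Pd(o_{j-1}+\delta)\big),$$
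where $\chi$ and $\Theta$ are evaluated at time $\tau_j$.

Run the chain from $W$ for $\sqrt T$ steps, compare with the static motion by Lemma 3, and apply Lemma 4. By (13), the expectation on the right equals $\langle\chi(\Theta-M)\rangle+o(1)\,o_{j-1}$. The main term does not depend on $W$. In the same way $\mathbb E_W\chi=\langle\chi\rangle+o(1)$.

*Step 3: the remaining mass.* Stop the chain at its first front after $\tau_j+T/V$. By backward contraction, the weight $1-\chi$ is constant on this front up to a negligible error. So $\mathbb E_W[(1-\chi)(\Psi_H-M)]$ equals $1-\langle\chi\rangle+o(1)$ times an average of the numbers $\mathbb E_{\tilde W}\Psi_H-M$ with $\tilde W\in\mathcal F_{j-1}$. These numbers lie in an interval of length $o_{j-1}$ that contains zero.

Choose $K$ so that $\mathcal Pd\le1/T$. The three steps give
$$o_j\le\big(1-\tfrac12\langle\chi\rangle\big)o_{j-1}+C\delta/T.$$
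Since $o_0\le CS$ and $J\ge\ln^2V$, the lemma follows. ∎

Fix a function $\Lambda\ge0$ supported in $[1,3]$ whose integer translates sum to $1$. We take it in a Gevrey class, with $\|\Lambda^{(r)}\|_\infty\le C^{r+1}r^{2r}$.

**Proposition 7.** *For $W\in\mathcal F_J$ and smooth $\varphi$,*
$$\mathbb E_W\int\Lambda\Big(\frac{V(\tau-\tau_*)}S\Big)\,d\varphi(y)=\delta^2S\Big[\frac{\kappa(\tau_*)}2\big(\varphi''(0)-\mu\varphi'(0)\big)+o(1)\Big].$$
*The error is uniform in $W$, $\tau_*$, $S$ and bounded sets of $\varphi\in C^3$.*

*Proof.* By (4) the integral equals $\delta\Psi_H$ with
$$H=\Lambda(\zeta e^{-y}/S)\,\varphi'(y)\,e^{-ky}\,G.$$
Expand $H$ to first order in $y$, and expand the time dependence of $G$ to third order in $\epsilon\zeta$. This changes $\Psi_H$ by $O((\delta^2+\epsilon^4)\mathcal P)=o(\delta)$. The resulting function has mean zero. It belongs to $C\mathcal H_J$, because $J^2=o(S)$. By Lemma 6 we may replace $W$ by $\nu$, and then Lemma 5 applies.

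Up to $O(\epsilon\mathcal P)$ we have $(2-k)H_0+H_1=\eta(\zeta/S)\,g(\cdot,\tau_*)$, where
$$\eta(s)=\Lambda(s)\big[\varphi''(0)+(2-2k)\varphi'(0)\big]-s\Lambda'(s)\,\varphi'(0).$$
Since $\int\Lambda=1$, we get $\int\eta=\varphi''(0)-\mu\varphi'(0)$.

The expectation in Lemma 5 is needed only to leading order, so by Lemma 3 we may use the static flow. It becomes
$$\int\eta(s/S)\,\frac12\frac d{ds}\Big\langle\Big(\int_0^sg\circ\Phi^t\,dt\Big)^2\Big\rangle\,ds=\frac{\kappa(\tau_*)}2\,S\int\eta+o(S),$$
by integration by parts and (2). The error is uniform, because $g$ ranges over a bounded subset of a finite-dimensional space. ∎

## VII. Fermi acceleration

We now add up these estimates over blocks of many driving periods.

**Proposition 8.** *Let $W$ be a long front with speed $V$, and put $N=V^{2k-1/2}$. Follow the chain to its first front after the time $N/V$ has elapsed. Outside an event of negligible probability:*

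- *the final front is long;*
- *$|y|\le V^{-1/5}$ throughout;*
- *the number of collisions is $(1+o(1))N/\bar L$.*

*With that event discarded, the final speed $w_1$ satisfies, for every real $a$,*
$$\mathbb E\,(w_1^a-V^a)=V^{a-2k}N\Big[\frac{\bar\kappa}2\,a(a-\mu)+o(1)\Big].\tag{14}$$

*Proof.* Let the block start at $\tau=0$, and put $\Delta=T^{5/2}/V$ and
$$I_j=\int\Lambda(\tau/\Delta-j)\,d\varphi(y).$$
Stop if $|y|$ reaches $1$. The sums of the $I_j$ give the increments of $\varphi(y)$ up to $O(\delta\mathcal P)$, and $|I_j|\le\delta\mathcal P$.

Condition on the first front after $j\Delta$. It is long except with negligible probability. Proposition 7, used with the speed of this front, gives the conditional mean
$$\Delta\,w^{1-2k}\Big[\tfrac12\kappa(j\Delta)(\varphi''-\mu\varphi')(y)+o(1)\Big].$$
By backward contraction, $I_j$ is determined by the first front after $(j+4)\Delta$, up to a negligible error.

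Take $\varphi=y$ and apply Azuma's inequality to each residue class of $j$ modulo $4$. The drift is $O(V^{-1/2})$ and the scale of the fluctuations is at most $V^{-1/4}\mathcal P$. This proves the bound on $y$.

Now take $\varphi=e^{ay}$ and sum the conditional means. The block contains many periods, so the Riemann sum of $\kappa$ gives $\bar\kappa$. The boundary error $\delta\mathcal P$ is $o(V^{-1/2})$. This proves (14).

Finally, the $T$ flights that follow a long front have mean total length $(1+o(1))\bar LT$. This follows from (8) for the first $\sqrt T$ steps, and from Lemma 3 and (10) for the rest. Azuma's inequality then gives the number of collisions. ∎

Let $w_n$ be the speed at collision $n$. Let $Z_D$ be the squared Bessel process of dimension $D$, that is,
$$dZ=D\,ds+2\sqrt Z\,d\mathcal B,\qquad Z(0)=1,$$
with $\mathcal B$ a Brownian motion. The following is our central result.

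**Theorem 1.** *Assume (H1), (H2) and $\bar\kappa>0$. Start from $\nu_V$ and let $V\to\infty$. Then, as processes in $s$,*
$$\Big(\frac{w_{[V^{1/\beta}s]}}V\Big)^{1/\beta}\Longrightarrow Z_{6\beta}\big(k^2\bar\kappa\bar L\,s\big),$$
$$\Big(\frac{w(V^{2k-1}s)}V\Big)^{2k-1}\Longrightarrow Z_{4/(2k-1)}\big((k-\tfrac12)^2\bar\kappa\,s\big).$$
*The convergence is in law, with the processes stopped on leaving $(\eta,1/\eta)$, for any $\eta\in(0,1)$. Here $\beta=1/6$ if the angular momentum of the table is conserved, and $\beta=1/4$ otherwise.*

*Proof.* Put $Z=w^{2k}$, $s=k^2\bar\kappa\bar Ln$ and $D=3/k$. For one block, (14) with $a=2km$ reads
$$\mathbb E\,\Delta(Z^m)=\big[m(2m-2+D)+o(1)\big]Z^{m-1}\,\mathbb E\,\Delta s.\tag{15}$$
The same formula holds for $Z=w^{2k-1}$, $s=(k-\frac12)^2\bar\kappa\tau$ and $D=4/(2k-1)$.

The cases $m=1,2$ give the drift $D$ and the variance $4Z$ per unit of $s$. After rescaling, the duration of a block and the oscillation within it tend to zero. Only polynomially many blocks occur, so the exceptional events may be discarded. The diffusion approximation theorem [20, Theorem 7.4.1], localized to $(\eta,1/\eta)$, gives the result. ∎

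Thus it takes of order $v^{1/\beta}$ collisions to double or halve the speed. For $\beta=1/6$ the cube of the speed is a Brownian motion in the limit. The limiting density in time obeys
$$\partial_\tau P=\frac{\bar\kappa}2\,\partial_w\Big(w^{1-\mu}\,\partial_w\frac Pw\Big).$$
The equation of [8] is $\partial_tP\propto\partial_v(v^{-\mu}\partial_vP)$. It omits the density of states $w$, and so has a different drift.

All the dimensions in Theorem 1 are below $2$, so the limit processes reach zero. The next theorem shows that the true orbits also return.

**Theorem 2.** *Under (H1) and (H2), the set of initial conditions with $v(t)\to\infty$ has Liouville measure zero.*

*Proof.* Suppose not, and consider the map over one period. For some $w_0$, there is a set $\mathcal D$ of finite positive measure of escaping points that are making their last visit to $\{w\le w_0\}$. The images of $\mathcal D$ are disjoint.

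Since $|dw/d\tau|\le C$, every orbit from $\mathcal D$ visits $\{V\le w\le1.1V\}$ when $V$ is large. Let $A_V$ be the set of points of this shell that reach $2V$ within the time $V^{5/2}$. By Proposition 8 it has negligible measure. By disjointness, the points of $\mathcal D$ that ever visit $A_V$ have measure at most $|A_V|$.

The other points spend at least $c_0V^{5/2}$ periods in $\{w\le2V\}$, a region of volume $O(V^2)$. Hence $|\mathcal D|\le|A_V|+CV^{-1/2}$, which tends to zero. This is a contradiction. ∎

The long-time behaviour of an ensemble therefore involves repeated visits to low speeds, where the motion need not be chaotic. We remove this region by a *reinjection rule*. Fix a large $v_*$. At each collision, with probability $\min\{1,(2-w/v_*)_+\}$, replace the particle by a new one drawn from $\nu_{4v_*}$. Above the fixed speed $2v_*$ the dynamics is unchanged.

**Theorem 3.** *Assume (H1), (H2), $\bar\kappa>0$ and the reinjection rule. Start from $\nu_V$ with any fixed $V\ge2v_*$. Then, with $\Gamma$ denoting Euler's function,*
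$$\langle w_n\rangle\sim\frac{\Gamma(4\beta)}{\Gamma(3\beta)}\Big(\frac{\bar\kappa\bar L\,n}{2\beta^2}\Big)^\beta.$$
*In particular $\langle v_n\rangle\asymp n^\beta$. Moreover, the variables*
$$\frac{w_n}{(\bar\kappa\bar Ln/2\beta^2)^\beta}\qquad\text{and}\qquad\frac{w(\tau)}{\big(2(k-\frac12)^2\bar\kappa\tau\big)^{1/(2k-1)}}$$
*converge in law, with all moments. Their limiting densities are proportional to $x^2e^{-x^{1/\beta}}$ and $x\,e^{-x^{2k-1}}$, respectively.*

*Proof.* The survival probability is a Lipschitz weight on each curve, and new particles lie on circular fronts. So the chain and (8) persist. Prolong each block, if necessary, until its front is long. By (8) the extra waiting time has an exponential tail, so the exceptional events contribute negligibly to all moments.

For blocks that start above $3v_*$, reinjection is exceptional and (15) holds. For the other blocks the increments have bounded moments. In them, outside a negligible event, reinjection only raises the final speed.

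Take $a=2k-2$, which lies between $\mu$ and $2k-1$. By (14), if $v_*$ is large, $w^a$ has positive drift in every block. This drift is bounded below on bounded sets of speeds.

Let $Z(s)$ be the value of $Z$ at the first block end after $s$, for either of the two clocks. The length of a block is $o(Z)$ for large $Z$. So (15) gives $\mathbb EZ(s)\le C(1+s)$, and hence $\mathbb E\,w^a=o(s)$. Consequently the expected number of blocks below any fixed speed is $o(s)$.

The low blocks and the errors in (15) are therefore of lower order, and
$$\mathbb EZ(s)^m\sim m(2m-2+D)\int_0^s\mathbb EZ(s')^{m-1}\,ds'.$$
By induction,
$$\mathbb EZ(s)^m\sim(2s)^m\,\frac{\Gamma(m+D/2)}{\Gamma(D/2)}.$$
These are the moments of a Gamma law, and they determine it. The variation of the speed within one block does not affect them. Changing variables from $Z$ to $w$ gives the stated formulas. ∎

## VIII. Examples

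We now verify the hypotheses for an open set of tables.

Consider a corner with angle $\phi$ and radii of curvature $\varrho_1,\varrho_2$. Let $L$ be its distance from the bodies that do not pass through it. Condition (H2) holds if every corner satisfies
$$\varrho_1\varrho_2\sin^2(\phi/2)<4L^2.\tag{16}$$
Indeed, a flight into the corner has length at least $L$, and its angles with the two walls add up to $\phi$. So $c_1c_2<4L^2$, which is equivalent to
$$\frac{c_1}{c_1+2L}+\frac{c_2}{c_2+2L}<1.$$
Branching thus decreases the total weight, as does every flight that is not short.

For positivity of the variance we use the classical periodic orbit criterion (compare [21]). *If $g$ has nonzero integral $I$ along a periodic orbit that avoids corners and tangencies, then $\kappa[g]>0$.*

To see this, suppose $\kappa[g]=0$. Since correlations are summable, the flight integral of $g$ is then a coboundary $u-u\circ\mathcal T$ of the collision map $\mathcal T$, with $u\in L^2$. By Hopf's argument, $u$ has bounded oscillation on almost every local stable and unstable manifold.

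Choose a positive-measure set of unstable manifolds crossing the stable manifold of the periodic point, on which $u$ is bounded. Choose similarly a set of stable manifolds crossing its unstable manifold. By the inclination lemma and absolute continuity, for every large $j$ a set of positive measure passes from the first set to the second while following the orbit for $j$ periods. Along these trajectories the sum is both bounded and equal to $jI+O(1)$, so $I=0$.

Now take the diamond enclosed by four discs of radius $\sqrt{1+a^2}$ centred at $(\pm1,\pm1)$, with $0<a\le0.7$. Its corners have $\tan(\phi/2)=a$. Condition (16) reads
$$a<2\Big(\sqrt{(2-a)^2+1}-\sqrt{1+a^2}\Big).$$
The right side decreases in $a$ and exceeds $0.83$ at $a=0.7$, so (H2) holds. Condition (H1) excludes only the values $a=\tan(\pi/2j)$.

Let $b$ be the distance from the centre to the walls. The diamond has four useful periodic orbits.

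- The diameter joining two opposite walls has centroid $0$ and mean $|x|^2=b^2/3$.
- The square through the midpoints of the walls has centroid $0$, mean $|x|^2=2b^2/3$ and nonzero area.
- A V-shaped orbit has its vertex at the midpoint of one wall and meets the two neighbouring walls perpendicularly. Its centroid is nonzero.
- The rotation of this orbit by $\pi/2$ has a linearly independent centroid.

The integral of $x\wedge e_\theta$ along the square is twice its area. So $\bar\kappa>0$ whenever $B\not\equiv0$. The function $\partial_\tau U$ is a linear combination of $|x|^2$, $x_1$, $x_2$ and $1$. No nonzero combination of these has zero integral on all four orbits. So $\bar\kappa>0$ also when $k=3$.

All these properties persist under small smooth deformations of the walls. On this open set of tables, Theorems 1–3 therefore hold for every driving of Sec. III other than uniform rotation.

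## IX. Conclusions

For the dispersing tables considered here, the exponents $1/4$ and $1/6$ predicted in [8] follow from the deterministic dynamics, with no assumption on correlations in the driven system. The limit is a Bessel process whose only parameter is a variance of the static billiard. Its drift is fixed by Liouville's theorem, which adds a factor $v$ to the previously proposed distribution. Almost every orbit keeps returning to bounded speeds, although the reinjected ensemble accelerates.

Theorems 1 and 2 concern the unmodified billiard, whereas Theorem 3 uses reinjection. We have not proved the long-time ensemble law without it, since that would require control of the motion at low speed. Flat walls and corner angles $\pi/j$, both present in the table simulated in [8], are not covered. Whether $\bar\kappa>0$ for every dispersing table is also left open.
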